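# A sharp attraction threshold for the density and structural anomalies of two length scale potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study particles in three dimensions with a Lennard-Jones core, a repulsive shoulder and an attractive well of depth $|b|$. Simulations have shown that a deep well removes the density anomaly. We find exactly where this happens in the limit of a thin core. The threshold $b_c$ is the point at which the global minimum of the Fourier transform of the shoulder plus the well moves to zero wave number. For a family of smooth Gaussian potentials we prove, with no further assumption, that the density anomaly is present for $b>b_c$ and absent for $b<b_c$. For general shapes the absence is still unconditional, and the presence is proved in large periodic boxes if soft spheres have an ordinary van der Waals critical point. For the simulated potential itself, we prove that the density and excess-entropy anomalies are absent in the limit of a very deep well.

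## I. Introduction

Core-softened potentials are the simplest isotropic models that contract on heating and lose order on compression, as water does [1–3]. Real molecules also attract each other, so one needs to know how much attraction these anomalies can withstand.

Da Silva, Salcedo, de Oliveira and Barbosa [4] added a Gaussian well to a shoulder potential and simulated five depths. The density and diffusion anomalies disappeared between $b=-0.75$ and $b=-1$. The structural anomaly survived, and they conjectured that a deeper well would remove it. Later simulations showed that the outcome depends on the shape of the potential as well as on the depth [5,6], and the mechanism is still studied numerically [7].

Exact results on the density anomaly come from one-dimensional fluids [8,9]. In three dimensions, negative thermal expansion has been found by simulation and approximate theories for the Gaussian core [10,11] and for designed potentials [12]. The effect of attraction on the Gaussian core was studied in Ref. [13]. We know of no earlier proof of a density anomaly for an isotropic pair potential in three dimensions.

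Fourier criteria are known for related questions. The sign of the transform separates re-entrant melting from clustering for bounded potentials [14]. In the van der Waals limit, the position of its minimum separates ordinary condensation from modulated phases [15,16]; see Ref. [17] for recent rigorous work on this limit.

Which property of the potential, then, decides whether the anomalies survive? We show that for a thin core it is again the position of this minimum. The model is defined in Sec. II and the tools are collected in Sec. III. The results are proved in Sec. IV, and Sec. V gives the conclusions and limitations.

## II. The Model

With $k_B=1$ and the Lennard-Jones energy as unit, the potential is

$$U(r)=4\left[(\sigma/r)^{12}-(\sigma/r)^{6}\right]+w(r),\qquad w=w_1+bw_2,\quad b\le0. \tag{1}$$

The shoulder $w_1$ and the well $w_2$ are nonzero, nonnegative radial functions. They and their gradients are bounded by $Ce^{-r}$. We call $w$ *smooth* if all its derivatives obey such a bound. Ref. [4] has $\sigma=1$ and

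$$w_1=5e^{-(r-0.7)^2},\qquad w_2=e^{-4(r-3)^2}. \tag{2}$$

Let $\hat w(k)$ be the three-dimensional Fourier transform, and define

$$m=-\inf_k\hat w(k)\ge0,\qquad K=\hat w(0)+m\ge0,\qquad b_c=-\sup_{k\ne0}\frac{\hat w_1(0)-\hat w_1(k)}{\hat w_2(0)-\hat w_2(k)}. \tag{3}$$

Then $K>0$ exactly when $b>b_c$. There are three cases.

| Case | Condition | Density anomaly |
|---|---|---|
| A | $b<b_c$ | absent (Theorem 1) |
| B | $b>b_c$, $m=0$, $w$ smooth | present (Theorem 2) |
| C | $b>b_c$, $m>0$ | present in large boxes, under hypothesis V (Theorem 3) |

Let $f=\rho\phi$ be the configurational free energy density and $s$ the entropy per particle. For $\rho_1<\rho_2$ and $T_1<T_2$ we measure the anomaly by

$$\Gamma=\int_{\rho_1}^{\rho_2}\frac{P(\rho,T_1)-P(\rho,T_2)}{\rho^2}\,d\rho=\int_{T_1}^{T_2}\left[s(\rho_2,T)-s(\rho_1,T)\right]dT. \tag{4}$$

If $\Gamma>0$, some isochore descends, so the density rises on heating at some fixed pressure.

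We let $\sigma\to0$ at fixed $w$. Except in Theorem 3, the thermodynamic limit is taken first. The problem has two natural scales:

- On the **shoulder scale**, $\rho$ and $T$ stay fixed.
- On the **core scale**, they are proportional to $n=\sigma^{-4}$, so that the core and $w$ contribute comparable energies.

On the core scale, with length unit $\gamma=n^{-1/3}$ and energy unit $n$, the potential becomes

$$4r^{-12}-4\eta r^{-6}+\gamma^3w(\gamma r),\qquad \eta=\sigma^2\to0. \tag{5}$$

The same form arises for $\sigma=1$ and $b\to-\infty$, with length unit $\gamma=|b|^{-1/9}$ and energy unit $|b|^{4/3}$. In that case $\eta=\gamma^6$, and $w$ is replaced by $-w_2+w_1/|b|$, whose limit $-w_2$ has $K=0$.

## III. Details of the Calculations

We use the following standard facts about superstable pair potentials that decay at least as $r^{-6}$ [18,19].

- The free energy exists and is the same for free and periodic boundaries.
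- It is convex in $\rho$, concave in $T$, and Legendre conjugate to the grand-canonical pressure.
- The pressure is continuous in $\rho$.
- The Lennard-Jones potential is stable, and its excess free energy per particle vanishes as $\rho\to0$.

Throughout, $c$ and $C$ are positive constants that may change from line to line.

By scaling, the soft-sphere potential $4r^{-12}$ has

$$f_0=\rho T\left[\ln\rho-1+\psi(z)\right],\qquad P_0=\rho T+4\rho^5\psi'(z),\qquad z=\rho^4/T. \tag{6}$$

Here $\psi(0)=0$. The function $\psi$ is $C^1$ because $P_0$ is continuous, and it is concave because $\beta f_0$ is concave in $\beta=1/T$. Two consequences follow:

- $P_0$ increases strictly with $T$.
- The excess entropy $z\psi'-\psi$ does not increase with $\rho$, so the entropy $s_0$ decreases strictly.

The ground-state energy density of soft spheres is $A\rho^5$, with $A>0$.

For a density profile $\nu\ge0$ of period $L$, with a bar denoting the spatial average, set

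$$\Omega[\nu]=\overline{f_0(\nu)-\mu\nu+\tfrac12\nu\,(w*\nu)},\qquad p_L=-\min\Omega. \tag{7}$$

The minimum is attained, since $f_0$ is convex and grows as $\nu^5$, and convolution with $w$ is compact. The following lemma is the Gates–Penrose principle [16], adapted to our core.

**Lemma.** *As $\gamma\to0$, the grand-canonical pressure of Eq. (5) tends to $p_L$ in a periodic box of side $L/\gamma$, and to $\sup_Lp_L$ in infinite volume.*

*Proof.* Divide the box into cells of side $\ell=\delta/\gamma$, and let $\nu$ be the density in each cell. Write $\kappa$ for quantities that vanish, uniformly in $L\ge1$, when $\gamma\to0$ and then $\delta\to0$. Three estimates hold.

1. The last term of Eq. (5) gives the energy density $\frac12\overline{\nu\,(w*\nu)}$, up to $\kappa\,\overline{\nu+\nu^2}$. This error also covers the term $w_1/|b|$ of the deep-well limit.
2. By Lennard-Jones stability, the core energy lies between $(1-\eta)H_0-C\eta N$ and $H_0$, where $H_0$ is the soft-sphere energy.
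3. A soft-sphere cell has free energy at least $\ell^3f_0(\theta\nu)/\theta-C\nu^2$, where $\theta=(1+\ell^{-1/2})^{-3}$. To see this, use as a trial state an array of such cells separated by corridors of width $\ell^{1/2}$. The interaction across corridors is at most $C\nu^2$ per cell.

By Eq. (6) and the concavity of $\psi$, the factors $1-\eta$ and $\theta$ cost at most $\kappa(1+\nu^5)$.

Now drop the repulsion between cells. Each set of occupation numbers then has grand potential density at least $\Omega[\nu]-\kappa\,\overline{1+\nu^5}$. The error is absorbed by $\Omega\ge c\,\overline{\nu^5}-C$. The sum over occupation numbers gives a factor polynomial in $\ell$ per cell, which is negligible. This proves the upper bound on the pressure.

For the lower bound, fill cells separated by corridors according to a cell-averaged minimizer, repeated periodically. ∎

Applied to energies alone, the same three estimates give for every configuration, in the units of Eq. (1),

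$$H\ge n^2\int\left[A\nu^5+\tfrac12\nu\,(w*\nu)-\kappa(\nu+\nu^5)\right]dy. \tag{8}$$

Here $n\nu$ is the number density in cells of side $\delta$.

## IV. Results

### Phase diagram

Beyond the threshold, the phase diagram is that of a normal van der Waals substance.

**Theorem 1.** *Let $b<b_c$.*

*(a) On the core scale, the pressure converges locally uniformly to a function $P(\rho,T)$ that is strictly increasing in $T$. The same holds, in the corresponding units, for $\sigma=1$ and $b\to-\infty$.*

*(b) On the shoulder scale, $P(\rho,T)\to0$ for all $\rho$ and $T$.*

*Thus no positive $\Gamma$ survives on either scale.*

*Proof of (a).* Since $K=0$, we have $\overline{\nu\,(w*\nu)}\ge-m\overline{\nu^2}$, with equality for constant $\nu$. By the Lemma, $f$ tends to the convex envelope of $f_0-m\rho^2/2$, as in Ref. [15]. This envelope is $C^1$ in $\rho$, so the pressures converge locally uniformly.

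The specific volumes of the pure phases at $(P,T)$ are the minimizers of

$$G(v,T)=vf_0(1/v,T)-m/2v+Pv.$$

Let $v_1$ and $v_2$ be minimizers at $T_1<T_2$. Then

$$G(v_1,T_1)-G(v_1,T_2)\le G(v_2,T_1)-G(v_2,T_2).$$

Each side equals $\int_{T_1}^{T_2}s_0\,dT$ at its own volume, and this integral increases strictly with $v$. Hence $v_1\le v_2$, by the usual monotonicity argument [20]. Equality would give $P_0(1/v_1,T_1)=P_0(1/v_1,T_2)$, which is impossible. So every isochore rises strictly, including across phase transitions.

*Proof of (b).* The idea is that the matter gathers into large domains. Two independent samples can then be superposed at almost no cost, which forces the pressure to vanish.

Take a large periodic box of volume $V$, and choose $\mu$ so that the mean density is $\rho$. Its grand-canonical pressure $p$ tends to $P$ as $V\to\infty$. Write $E(X)=H(X)-\mu|X|$ for a configuration $X$. Fix $R\ge2$ and tile the box with cubes of side $R$. Below, $o(\cdot)$ refers to $\sigma\to0$ after $V\to\infty$, and $C$ does not depend on $R$.

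*Step 1: energy.* Let $e_*=\min_\nu(A\nu^4-m\nu/2)<0$, attained only at $\nu_*$. Put

$$W(\nu)=A\nu^5-m\nu^2/2-e_*\nu\ge0.$$

Part (a) at low reduced temperature, together with the ideal-gas upper bound on the entropy, gives $f(n\nu_*)\le n^2[\nu_*e_*+o(1)]$. Equation (8) gives $f(\rho)\ge-Cn$. By convexity, $\mu\le n[e_*+o(1)]$.

Since $\nu^5\le C(W+\nu)$, Eq. (8) with $\delta\to0$ slowly now yields

$$E(X)\ge\frac{n^2}{2}\int\left[W(\nu)+\nu\,(w*\nu+m\nu)\right]dy-o(n)|X|. \tag{9}$$

Both terms have nonnegative integrals. The total entropy $S$ is at most $V$, so $\langle E\rangle=TS-pV\le TV$. Both integrals therefore have mean $o(V/n)$. Also $\langle\int\nu\rangle=\rho V/n$ and $\nu^2\le C(W+\nu)$, which gives

$$\Big\langle\sum_{x,y\in X}(1+|x-y|)^{-5}\Big\rangle\le CnV. \tag{10}$$

*Step 2: the occupied region is small.* For $b<b_c$ we have $\hat w(k)+m\ge c\min(k^2,1)$. If $\nu_R$ is the average of $\nu$ over balls of radius $R$, it follows that $\langle\int(\nu-\nu_R)^2\rangle=o(V/n)$.

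Where $\nu\le\nu_*/2$, we have $\nu\le CW$. Where $\nu>\nu_*/2$ and $\nu_R<\nu_*/4$, we have $\nu\le C(\nu-\nu_R)^2$. So, on average, all but $o(V)$ particles are *interior*, meaning that they have at least $cnR^3$ particles within distance $2R$. The cubes containing interior particles, together with their neighbors, number at most $C|X|/nR^3$.

To cover the remaining particles, let $\Phi(x)=\sum_{y\in X\setminus x}(1+|x-y|)^{-6}$. Inserting a particle at $x$ has Boltzmann weight at most $e^{\beta(\mu+C\Phi)}$. For small enough $c$, particles with $\Phi<cn$ therefore have exponentially small density in $n$.

Outside the cubes already counted, $\Phi\le C\Phi'$, where

$$\Phi'(x)=\sum_{y\ \rm not\ interior}(1+|x-y|)^{-6}+\sum_{y\ \rm interior}(R+|x-y|)^{-6}.$$

This function changes by a bounded factor over unit distances, and $\langle\int\Phi'\rangle\le o(V)+CV/R^3$. So it exceeds $cn$ in at most $CV/nR^3$ cubes on average.

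Let $\mathcal D$ be the union of all cubes that meet $X$, together with their neighbors. We have shown that $\langle|\mathcal D|\rangle\le CV/n$.

*Step 3: superposition.* Let $Y$ be an independent sample, and set $Z=X\cup(Y\setminus\mathcal D)$. With $I$ denoting mutual energy,

$$E(Z)=E(X)+E(Y)-E(Y\cap\mathcal D)-I(Y\cap\mathcal D,Y\setminus\mathcal D)+I(X,Y\setminus\mathcal D).$$

We bound the means of the last three terms, signs included.

- By Eq. (9), the first is at most $o(n)\rho\langle|\mathcal D|\rangle=o(V)$.
- A shift by $r$ moves at most a volume $C|r||\mathcal D|/R$ out of $\mathcal D$. Since $U\ge-C(1+r)^{-6}$ and $Y$ is translation invariant, Eq. (10) bounds the second by $CV/R$.
- The third involves only distances of at least $R$, so it is at most $CV/R^3$.

The pair $(X,Y)$ can be recovered from $\mathcal D$, $Z$ and $Y\cap\mathcal D$. The entropy of $\mathcal D$ is $o(V)$. Given $\mathcal D$, the entropy of $Y\cap\mathcal D$ is at most $|\mathcal D|$. Hence $S(Z)\ge2S-o(V)$.

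The Gibbs variational principle now gives

$$-pV\le\langle E(Z)\rangle-TS(Z)\le-2pV+o(V)+CV/R.$$

Thus $\limsup P\le C/R$ for every $R$. ∎

### Density anomaly

On the other side of the threshold, we first treat Case B.

**Theorem 2.** *Let $w$ be smooth, with $\hat w\ge0$ and $\hat w(0)>0$. For every $B>0$ there are $\rho_1<\rho_2$, $T_1<T_2$ and $\sigma_0>0$ such that $\Gamma>B(T_2-T_1)$ for all $\sigma<\sigma_0$.*

*Proof.* We first omit the core. In a periodic box, up to exponentially small image terms,

$$H=Ne(\rho)+Q,\qquad e(\rho)=\tfrac12[\rho\hat w(0)-w(0)],\qquad Q=\frac1{2V}\sum_{k\ne0}\hat w(k)\Big|\sum_je^{ik\cdot x_j}\Big|^2\ge0.$$

Let $M_i=\sum_j(1+|x_i-x_j|^2)^{-2}\ge1$, with periodic images included, and let $N_q$ be the numbers of particles in unit cubes. Comparing $w$ with a nonnegative function whose transform is supported near $k=0$ gives the superstability bound

$$c\sum_qN_q^2\le\sum_iM_i\le C\sum_qN_q^2\le C(\rho N+Q). \tag{11}$$

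*Step 1: high density costs little entropy.* We claim that for every $J$, all sufficiently large $\rho$ and all $T$,

$$\phi(\rho,T)\le e(\rho)+C_J\rho^{-J}+T(\ln\rho+1). \tag{12}$$

The construction equalizes multipole moments in cells, an idea used for hyperuniform point patterns [21]. Take cells of side $\ell\simeq\rho^{-1/6}$, each holding $n_0=\lceil\rho^{1/2}\rceil$ particles, and put $D=6(J+1)$.

In a cell rescaled to the unit cube, the empirical moments of degree below $D$ lie in $[0,1]$. Sort each moment into bins of width $\ell^D$. There are at most $\rho^{C_D}$ combinations of bins, so one of them has uniform probability at least $\rho^{-C_D}$. Restrict every cell to this combination.

Let $X$ be any such configuration, and let $X_0$ be one that is identical in all cells. Only the reciprocal vectors of the cell lattice contribute to $Q(X_0)$, so $Q(X_0)\le C_DN\rho\ell^D$. Taylor expansion in each cell gives $|w*(X-X_0)|\le C_D\rho\ell^D$, and hence $Q(X-X_0)\le C_DN\rho\ell^D$. Since $Q$ is a nonnegative quadratic form, $Q(X)\le C_JN\rho^{-J}$.

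The available phase volume per cell is at least $\rho^{-C_D}\ell^{3n_0}/n_0!\ge(e\rho)^{-n_0}$. This proves Eq. (12).

*Step 2: at fixed density the entropy falls without bound.* Fix a large $\rho_1$, and let $H_{\min}$ be the ground-state energy. Let the particles of a ground state move within the cells of a grid of spacing $T$. By Eq. (11), this trial state gives, uniformly in $N$,

$$\phi-H_{\min}/N=O(T\ln T^{-1}),\qquad \langle H\rangle/N-H_{\min}/N=O(T\ln T^{-1}).$$

In particular, $e_0(\rho_1)=\lim_{T\to0}\phi$ equals $\lim H_{\min}/N$. With $J=5$, Eqs. (11) and (12) show that at low enough $T$

$$\langle Q\rangle\le CN\rho_1^{-5},\qquad\langle M_i\rangle\le C\rho_1.$$

Write $\Delta_iH=\lambda+\zeta(x_i)$, where

$$\lambda=-\Delta w(0)=(2\pi)^{-3}\!\int k^2\hat w\,d^3k>0,\qquad\zeta(x)=\sum_j\Delta w(x-x_j).$$

Because $(1+k^2)^2k^4\hat w$ is bounded, $\int|(1-\Delta)\zeta|^2\le CQ$. Sobolev's inequality in each unit cube then gives $\sum_q\sup_q\zeta^2\le CQ$. The Cauchy–Schwarz inequality and Eq. (11) yield $\langle|\zeta(x_i)|\rangle\le C\rho_1^{-2}$. For large $\rho_1$, therefore,

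$$\langle\Delta_iH/M_i\rangle\ge\lambda/\langle M_i\rangle-C\rho_1^{-2}\ge c/\rho_1.$$

Integration by parts gives $\langle|\nabla_iH|^2\rangle=T\langle\Delta_iH\rangle=O(T)$. A second integration by parts, with $|\nabla_iM_i|\le CM_i$, gives

$$\langle|\nabla_iH|^2/M_i\rangle=T\langle\Delta_iH/M_i\rangle+O(T^{3/2})\ge cT/\rho_1.$$

Now displace each particle by $\delta x_i=-\tau\nabla_iH/M_i$, which has length at most $C\tau$. The second-order change of $H$ is at most $C\sum_iM_i|\delta x_i|^2$. For a small fixed $\tau$, it follows that

$$H-H_{\min}\ge\frac\tau2\sum_i|\nabla_iH|^2/M_i.$$

Thus $\langle H\rangle-H_{\min}\ge c_1NT$ at low $T$, with $c_1>0$ independent of $N$ and $T$. Integrating $\partial_\beta(\beta\phi)=\langle H\rangle/N$, we obtain

$$\beta\left[\phi(\rho_1,T)-e_0(\rho_1)\right]\ge c_1\ln\beta-C. \tag{13}$$

*Step 3: comparison.* Choose $\rho_2=\beta_2^{c_1/2}$, where $\beta_2=1/T_2$, and take $J>2/c_1$. Since $e_0\ge e$, Eq. (12) gives for large $\beta_2$

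$$\beta_2\left[\phi(\rho_2,T_2)-e_0(\rho_2)\right]\le\tfrac12c_1\ln\beta_2+2.$$

Subtracting this from Eq. (13),

$$\lim_{T_1\to0}\Gamma/T_2\ge\tfrac12c_1\ln\beta_2-C.$$

This exceeds $B$ when $T_2$ is small.

*Step 4: restoring the core.* It remains to show that the free energy $\phi_\sigma$ with the core tends to $\phi$ at the four state points.

For the upper bound, fill space with copies of a large box separated by corridors, and keep only configurations with all distances at least $\sigma$. Their Lennard-Jones energy is nonpositive, and the discarded weight in each box vanishes as $\sigma\to0$.

For the lower bound, Hölder's inequality with conjugate exponents $q,q'$ gives

$$Z_\sigma(\beta)\le Z_w(q\beta)^{1/q}Z_{\rm LJ}(q'\beta)^{1/q'}.$$

The Lennard-Jones system becomes ideal because $\rho\sigma^3\to0$. Letting $q\to1$ completes the proof. ∎

Theorems 1 and 2 meet for the following smooth version of the potential of Ref. [4].

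**Corollary.** *Let $w_1=ae^{-r^2/d_1^2}$ and $w_2=e^{-(r-r_1)^2/d_2^2}+e^{-(r+r_1)^2/d_2^2}$, with $a>0$, $d_2\ge d_1$ and any $r_1\ge0$. Then*

$$b_c=-\frac{a\,d_1^3}{d_2\,(4r_1^2+2d_2^2)}. \tag{14}$$

*For $b_c<b\le0$, the system has a density anomaly for all sufficiently small $\sigma$. For $b<b_c$, none survives on either scale as $\sigma\to0$.*

*Proof.* Direct integration gives

$$\hat w_2(k)=4\pi^{3/2}d_2\,e^{-k^2d_2^2/4}\left[\frac{r_1\sin kr_1}{k}+\frac{d_2^2}{2}\cos kr_1\right]. \tag{15}$$

Hence $\hat w_2(k)/\hat w_2(0)\le e^{-k^2d_1^2/4}=\hat w_1(k)/\hat w_1(0)$. The supremum in Eq. (3) is therefore $\hat w_1(0)/\hat w_2(0)$, which is Eq. (14). For $b_c<b\le0$ we have $\hat w(k)\ge\hat w(0)e^{-k^2d_1^2/4}>0$, so Theorem 2 applies. ∎

Case C needs information about the soft-sphere fluid. Put $F=f_0-m\rho^2/2$.

**Hypothesis V.** *There is a point $(\rho_c,T_c)$ near which $f_0$ is smooth and at which $F_{\rho\rho}=F_{\rho\rho\rho}=0<F_{\rho\rho\rho\rho}$. Moreover, $F_\rho(\rho,T_c)=F_\rho(\rho_c,T_c)$ only for $\rho=\rho_c$.*

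This says that soft spheres with mean-field attraction have an ordinary critical point, as found in generalized van der Waals theory [22]. We do not prove it. By Eq. (6), it holds for every $m>0$ if it holds for one, and it implies $F_{\rho\rho T}=3m/4T_c>0$ at the critical point.

Let $P_u(\rho,T)=\rho F_\rho-F+K\rho^2/2$ be the pressure of a uniform state, and put $P_c=P_u(\rho_c,T_c)$.

**Theorem 3.** *Assume V, $b>b_c$ and $m>0$. There is $c>0$, depending only on $m$ and the decay bound on $w$, with the following property on the core scale. If $0<P-P_c<cK^2$, then in every sufficiently large periodic box the limiting density jumps upward on heating at fixed grand-canonical pressure $P$. The box therefore has a density anomaly for all sufficiently small $\sigma$.*

*Proof.* Write $\mu=F_\rho(\bar\rho,T)+K\bar\rho$ and $\nu=\bar\rho+\xi$. Then

$$\Omega=-P_u(\bar\rho,T)+\overline{h(\xi)+\tfrac12\xi\mathcal L\xi},\qquad\mathcal L\xi=w*\xi+m\xi,$$

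where $\mathcal L$ is a nonnegative operator and

$$h(\xi)=F(\bar\rho+\xi)-F(\bar\rho)-F_\rho(\bar\rho)\xi=\tfrac12g_2\xi^2+\tfrac16g_3\xi^3+\tfrac1{24}g_4\xi^4+O(\xi^5).$$

Thus $p_L=P_u+\omega$, with $\omega\ge0$.

*Step 1: there is a transition.* Write $P=P_u(\rho_c+\epsilon,T_c)$, so that $0<\epsilon<cK$ with $c$ small. Follow the curve $P_u(\bar\rho(T),T)=P$ for $|T-T_c|\le C\epsilon^2$. Along it,

$$d\bar\rho/dT=O(1/K),\qquad g_3\simeq g_4\epsilon,\qquad dg_2/dT=F_{\rho\rho T}+O(\epsilon/K)>0.$$

At $T_c$, hypothesis V gives $h>0$ for $\xi\ne0$, so $\xi=0$ is the only minimizer.

The coefficient $g_2$ vanishes at some $T_s=T_c-O(\epsilon^2)$. At $T_s$ we use the classical three-wave trial state [23]:

$$\xi=-\alpha\sum_{j=1}^3\cos(k_j\cdot y),\qquad k_1+k_2+k_3=0,\qquad\hat w(k_j)=-m.$$

These wave vectors are nonzero because $K>0$. The trial state changes $\Omega$ by $-g_3\alpha^3/4+O(\alpha^4)$, which is negative for small $\alpha>0$. The same is true for nearby reciprocal vectors of any large box, so $\omega>0$ at $T_s$.

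Let $T_*$ be the supremum of the temperatures in $[T_s,T_c]$ at which $\omega>0$. At $T_*$ we have $\omega=0$ and $g_2>0$.

*Step 2: minimizers are small.* Every minimizer is bounded and satisfies

$$h'(\xi)+\mathcal L\xi=0. \tag{16}$$

For $|\bar\rho-\rho_c|\le4\epsilon$ and $|T-T_c|\le C\epsilon^2$, hypothesis V and the growth of $f_0$ give $\xi h'(\xi)\ge c\xi^4-C\epsilon^4$.

Multiply Eq. (16) by $\chi^2\xi$, with $\chi=e^{-\epsilon|y-y_0|}$, and integrate over space. The nonlocal term is

$$\int\chi\xi\,\mathcal L(\chi\xi)+\tfrac12\iint w(y-y')\xi(y)\xi(y')[\chi(y)-\chi(y')]^2\ge-C\epsilon^2\!\int\chi^2\xi^2.$$

It follows that $\int\chi^2\xi^4\le C\epsilon$, and so $|w*\xi|\le C\epsilon^{1/4}$ everywhere.

Equation (16) can be written as $f_0'(\bar\rho+\xi)-f_0'(\bar\rho)=-w*\xi$. Since $f_0$ is convex and $f_0''(\rho_c)=m>0$, we get $|\xi|\le C\epsilon^{1/4}$. This form also shows that the minimizers are equicontinuous.

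A nonzero minimizer has $\overline{\xi h'(\xi)}\le0$, which forces $\sup|\xi|\ge2g_2/g_3$. So near $T_*$, in a fixed box, limits of nonzero minimizers are nonzero minimizers. In particular one exists at $T_*$, and hence $T_*<T_c$.

*Step 3: the ordered phase is less dense.* Let $\xi\ne0$ be a minimizer with $\omega=0$, and put $q_j=\overline{\xi^j}$. Here $o(1)$ refers to $\epsilon\to0$. Equation (16) and $\omega=0$ give $\overline{\xi h'-2h}=0$, that is,

$$g_3q_3=-\tfrac12g_4q_4\,[1+o(1)].$$

Combining this with $q_3^2\le q_2q_4$,

$$|q_3|\le(2g_3/g_4)\,q_2\,[1+o(1)],\qquad q_4=O(\epsilon^2q_2). \tag{17}$$

Averaging Eq. (16) now gives

$$(K+g_2)\,q_1=-\tfrac12g_3q_2-\tfrac16g_4q_3+O(q_4)\le-\left[\tfrac16-o(1)\right]g_3q_2<0. \tag{18}$$

*Step 4: the jump.* By Eq. (17), the derivative of $\overline{h(\xi)}$ along the curve, for such a minimizer, is $\frac12[F_{\rho\rho T}+O(\epsilon/K)]q_2>0$. Its existence would therefore make $\omega>0$ at slightly lower temperatures. So for $T_*<T\le T_c$ the uniform state is the only minimizer, and the density on the isobar is $\bar\rho(T)$.

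Now take $T_j\uparrow T_*$ with $\omega>0$. At $T_j$, the true isobar $p_L=P$ has a parameter $\bar\rho_j<\bar\rho(T_j)$ that tends to $\bar\rho(T_*)$. Since $P_u(\bar\rho_j,T_j)<P$, all its minimizers are nonzero. By Step 2 and Eq. (18), the upper limit of their mean densities is strictly below $\bar\rho(T_*)$. This is the jump.

Finally, the Lemma and convexity in $\mu$ carry the strict inequality between two such densities over to small $\sigma$. ∎

The pressure range guaranteed by Theorem 3 closes as $K^2$ when $b\downarrow b_c$. This agrees with the shrinking seen in Ref. [4], although it is only a lower bound on the anomalous range.

For the shape in Eq. (2), each transform is an expression like Eq. (15) minus the transform of the mirror Gaussian. The mirror term is positive definite. Its transform is at most $4.3$ for $w_1$ and is negligible for $w_2$. Evaluating these formulas gives $\hat w_1(3)<0<\hat w_2(3)$, so this shape belongs to Case C for all $b_c<b\le0$.

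They also give $\hat w_1(0)\simeq106.0$ and $\hat w_2(0)\simeq101.6$. At $k=2.7$, close to its maximum, the ratio in Eq. (3) lies between $1.10$ and $1.16$. We therefore estimate $b_c\approx-1.1$, with no adjustable parameter. The simulations place the disappearance between $-0.75$ and $-1$. Their core is not thin, so the comparison is only indicative.

### Structural anomaly

We use two measures of structure. One is the excess entropy $s_{\rm ex}=s-1+\ln\rho$, whose increase under compression is a standard form of the structural anomaly [24]. The other is the presence of a density modulation.

**Theorem 4.** *(a) In both limits of Theorem 1(a), the limiting $s_{\rm ex}$ never increases with pressure at fixed $T$, and a uniform profile is always optimal.*

*(b) Under the assumptions of Theorem 2, $s_{\rm ex}$ increases under compression somewhere.*

*(c) Under the assumptions of Theorem 3, but in infinite volume, the limiting system passes from uniform to modulated and back to uniform when compressed at $T_s$.*

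*Proof.* (a) Uniform profiles are optimal by the proof of Theorem 1(a). Off the coexistence lines, $G$ has a unique minimizer, and the entropy converges to its soft-sphere value. Hence $s_{\rm ex}\to z\psi'(z)-\psi(z)$ with $z=\rho^4/T$. This is nonincreasing in $\rho$, and $\rho$ is nondecreasing in $P$.

(b) This follows from Eq. (4), because $\ln\rho$ is increasing.

(c) At $\bar\rho(T_s)\simeq\rho_c+\epsilon$, we have $h\ge-C\epsilon^2\xi^2$ and $K\gg\epsilon^2$. So $\xi=0$ is the best uniform profile, and the three-wave state is strictly better.

At the same temperature and $\bar\rho=\rho_c\pm3\epsilon$, we have $g_2\simeq4g_4\epsilon^2$ and $g_3\simeq\pm3g_4\epsilon$. Then $g_3^2<3g_2g_4$, which together with V gives $h>0$ for all $\xi\ne0$. The uniform profile is thus the only minimizer for every $L$. ∎

Part (a) applies to the potential of Ref. [4] with $\sigma=1$, on the scales $\rho\propto|b|^{1/3}$ and $T\propto|b|^{4/3}$. It proves the conjecture made there in the limit $b\to-\infty$, with the excess entropy in place of the translational order parameter.

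## V. Conclusions

For a thin core, the anomalies are controlled by whether $\hat w(0)$ is the global minimum of $\hat w$. This turns the qualitative statement that strong attraction removes them into the explicit threshold of Eq. (3). Depth alone is not the relevant quantity: since $|b_c|\ge\hat w_1(0)/\hat w_2(0)$, a narrow well can be arbitrarily deep without reaching the threshold.

For the Gaussian family of Eq. (14), both sides of the threshold are proved in the thermodynamic limit with no additional hypothesis. For the shape simulated in Ref. [4], the presence of the density anomaly up to $b_c$ rests on hypothesis V and is proved only in large finite boxes. The re-entrant loss of order holds in infinite volume under the same hypothesis.

The results are asymptotic. We have no numerical value for $\sigma_0$, and the absence statements concern the limiting equations of state on the scales considered. Theorem 2 does not identify the phase in which the anomaly occurs. The diffusion anomaly is not treated, and whether it shares the threshold $b_c$ remains open.
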